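# Ends of closed affine manifolds and developing maps with a finite fiber

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldman has asked whether a closed affine manifold can be a non-trivial connected sum. We study the corresponding question for fundamental groups in all dimensions. Suppose that the developing map omits a point or, more generally, has a finite fiber on the holonomy cover, or that the holonomy group preserves a proper affine subspace. We prove that the fundamental group and the holonomy group then have one end, unless the manifold is a Hopf manifold. In dimension three such a manifold is therefore prime. Likewise, in dimension at least three, a closed quotient of a domain of affine space is irreducible or a Hopf manifold. This extends a theorem of Choi about three-dimensional domains. Goldman's question for arbitrary affine manifolds is not decided here.

*Key words:* affine manifold, developing map, holonomy, ends of groups, Hopf manifold, connected sum.

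## Introduction

A Hopf manifold is a closed affine manifold, and in dimension at least three its fundamental group has two ends. Goldman's question, discussed in [4], is whether a closed affine 3-manifold can be a non-trivial connected sum. In any dimension, the underlying problem is to determine the closed affine manifolds whose fundamental group has more than one end. In conformal geometry, Schottky groups furnish many such manifolds, all of them quotients of proper domains. Our aim is to show that affine geometry has nothing of the kind, even for developing maps that are far from injective. The main result (Theorem 6.1) solves the problem whenever the developing map has a finite fiber or the holonomy group has a proper invariant affine subspace.

Here is a more precise description of the contents. Let $M$ be a closed connected affine manifold of dimension $n\ge 2$, modeled on the affine space $E=\mathbb R^n$. Let $X\to M$ be a connected regular covering, with group $\Gamma$, on which the developing map is defined. Thus we have a local diffeomorphism and a homomorphism
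$$
D\colon X\to E,\qquad h\colon \Gamma\to \operatorname{Aff}(E),\qquad D\circ\gamma=h(\gamma)\circ D. \tag{0.1}
$$
We refer to $X$ as a *developing cover*. The largest one is the universal cover. The smallest one is the *holonomy cover* $\widehat M=X/\ker h$, whose group is the *holonomy group* $G=h(\Gamma)$. We write $\widehat D$ for the developing map of $\widehat M$.

Theorem 6.1 says that, *when $H_{n-1}(X,\mathbb R)\neq 0$, the following are equivalent:* (i) *some fiber of $\widehat D$ is finite, possibly empty;* (ii) *$G$ preserves a proper affine subspace;* (iii) *$D$ is a finite covering of the complement of a point.* The hypothesis holds whenever $\Gamma$ has more than one end.

Smillie [11] excluded connected sums of manifolds with non-trivial finite fundamental groups. Wu [12] treated compact affine manifolds bounded by a sphere that develops injectively. The work closest to ours is that of Choi. Building on his decomposition theory [2], he proved in [4] that a closed affine 3-manifold covered by a domain in $\mathbb R^3$ is irreducible or a Hopf manifold. Three-manifolds whose holonomy fixes a point are classified in [3]. We restrict neither the dimension of $M$ nor that of the invariant subspace, and we do not require $D$ to be a covering of its image.

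In Section 2 we represent a homology class by a closed 1-form with compact support, and we integrate this form over the preimage of a moving half space until the process breaks down. In Section 3 we show that a breakdown produces holonomy transformations which converge to a constant map. Renormalization near a point of incompleteness is due to Fried [7] and Carrière [5], and Choi [2] used it to obtain half spaces from a failure of $(n-1)$-convexity. What matters for us is that a single homology class causes a breakdown in *every* direction. We may therefore choose the direction to suit the holonomy group. One such choice yields the implication (i) $\Rightarrow$ (ii) in Section 4, and another yields (ii) $\Rightarrow$ (iii) in Section 5. Section 6 contains the topological consequences, and Section 7 describes the case left undecided.

Affine subspaces are understood to be non-empty. Homology and cohomology have real coefficients unless stated otherwise.

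## 1. Developing covers

We keep the notation (0.1). Since $D$ is a local diffeomorphism, $X$ is orientable and non-compact, and Poincaré duality gives
$$
H^1_c(X)\cong H_{n-1}(X).
$$
The group $\Gamma$ acts freely, properly and cocompactly on $X$, so $\Gamma$ and $X$ have the same number of ends. Suppose there is more than one end. Then some smooth function is, outside a compact set, equal to $1$ on one non-compact piece of $X$ and to $0$ on the non-compact remainder. Its differential is non-zero in $H^1_c(X)$. This leads to the following.

**Question 1.1.** For which developing covers is $H^1_c(X)$ non-zero?

**Example 1.2.** We call $M$ a *Hopf manifold* provided that, for some developing cover, $D$ is a finite covering of the complement of a point. Such a cover has two ends. For $n\geq 3$ the condition means that $M=(\mathbb R^n\setminus 0)/\Gamma$ for a linear group $\Gamma$.

Write $V$ for the vector space of translations of $E$, and fix a Euclidean norm on $V$. Let $Lg$ denote the linear part of an affine map $g$. An affine automorphism $g$ is a *contraction* provided $\|Lg\|<1$. It then has a unique fixed point, and it generates a group which acts freely, properly and cocompactly on the complement of that point.

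A sequence in $X$ *diverges* provided it leaves every compact set. A *segment* or *ray* in $X$ is a lift under $D$ of a segment or ray in $E$, and its length is measured in $E$. We will use the following elementary properties of a local diffeomorphism.

(1.3.1) A lift of a ray is determined by its initial point. If a lift defined on $[0,s)$, with $s<\infty$, has an accumulation point as the parameter tends to $s$, then it extends beyond $s$.

(1.3.2) For a compact set $K\subset X$ there are a number $r>0$ and a compact set $K_1\supset K$ with the following property. For $x\in K$, every segment of length at most $r$ issuing from $Dx$ has a lift which begins at $x$ and lies in $K_1$.

(1.3.3) Let $B$ be an open convex set containing $Dx$. If all segments in $B$ issuing from $Dx$ lift at $x$, then $D$ has a continuous section over $B$ through $x$. Two continuous sections over a connected set coincide or have disjoint images.

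The next observation is well known; cf. [8]. We include the argument for completeness.

**Proposition 1.4.** *Let $\gamma\in\Gamma$ be such that $g=h(\gamma)$ is a contraction, with fixed point $p$, and such that $X/\langle\gamma\rangle$ is compact. Then $D$ is a finite covering of $E\setminus\{p\}$.*

*Proof.* The radial vector field centered at $p$ is invariant under $g$. Its lift to $X$ descends to the closed manifold $X/\langle\gamma\rangle$ and hence has a complete flow $\phi_s$.

Suppose that $Dx=p$, and let $\sigma_0$ be a local section through $x$. For large $s$, the formula
$$
\sigma(q)=\phi_s\,\sigma_0\bigl(p+e^{-s}(q-p)\bigr)
$$
is independent of $s$ and defines a continuous section over $E$. The image of $\sigma$ is open. It is also closed, being the fixed point set of $\sigma D$. Thus $D$ is bijective, whence $\gamma x=x$, which is absurd.

Consequently $D$ induces a local diffeomorphism
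$$
X/\langle\gamma\rangle\to (E\setminus\{p\})/\langle g\rangle
$$
of closed connected manifolds. This is a finite covering, and $D$ is its pullback to $E\setminus\{p\}$. $\square$

## 2. Primitives over half spaces

Let $\alpha$ be a closed 1-form on $X$ whose support lies in a compact set $K$, and let $C$ be the convex hull of $D(K)$. Let $z$ be a non-constant affine function on $E$. We write $z$ for $z\circ D$ as well, and we put
$$
X_t=\{x\in X:\ z(x)>t\}.
$$

**Definition 2.1.** A smooth function $f$ on $X_t$ is an *admissible primitive* of $\alpha$ provided $df=\alpha$ on $X_t$ and, for every $s>t$, the set
$$
\{x\in X_t:\ f(x)\ne0,\ z(x)\ge s\}
$$
is relatively compact in $X$.

**Lemma 2.2.** *If $f$ is an admissible primitive and $f(x)\ne 0$, then $Dx\in C$. Moreover, there is at most one admissible primitive on $X_t$.*

*Proof.* Since $n\geq2$, there is a non-zero vector $v$ with $dz(v)=0$. Consider the maximal ray in $X$ issuing from $x$ in the direction $v$. Suppose that it misses $K$. Then both $f$ and $z$ are constant along it, so it stays in a compact set. By (1.3.1) it is defined for all time, and its image in $E$ is unbounded, a contradiction.

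Thus the ray meets $K$, and so does the ray in the direction $-v$. Hence $Dx\in C$.

The difference of two admissible primitives is an admissible primitive of the zero form. The argument just given, with $K$ empty, shows that this difference vanishes. $\square$

**Proposition 2.3.** *Suppose that the class of $\alpha$ in $H^1_c(X)$ is non-zero. Then there is a smallest real number $t$ such that $\alpha$ has an admissible primitive $f$ on $X_t$. For this $f$, the set $\{f\neq0\}$ is not relatively compact in $X$.*

*Proof.* For $t\ge\max_Kz$, the zero function is an admissible primitive. Suppose there is one on $X_t$ for some $t<\min_Kz$. By Lemma 2.2 it vanishes where $z<\min_Kz$. It therefore extends by zero to a compactly supported primitive on $X$, contrary to the hypothesis. Thus the numbers in question have a finite infimum $t$. By uniqueness, the admissible primitives on the sets $X_s$, for $s>t$, fit together to an admissible primitive $f$ on $X_t$.

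Suppose that $K$ and $\{f\ne0\}$ lie in a compact set $K'$. Cover $K'\cap\{z\ge t\}$ by finitely many open sets $B_i$ which meet $X_t$ and which $D$ maps diffeomorphically onto balls. Since $B_i\cap X_t$ is connected, $\alpha$ has a primitive $f_i$ on $B_i$ which agrees with $f$ on $B_i\cap X_t$. Choose smooth functions $\rho_i$ with compact support in $B_i$ whose sum equals $1$ near $K'\cap\{z\ge t\}$, and let
$$
\varphi=\sum\rho_if_i .
$$

Let $x$ be a point with $z(x)\ge t$. Then $x$ lies in the closure of $X_t$, so all the $f_i$ defined at $x$ have the same germ there. If $x\in K'$, this is the germ of $\varphi$. If $x\notin K'$, these germs vanish, and so do those of $\varphi$ and $\alpha$. In both cases $d\varphi=\alpha$ near $x$.

The compact support of $\alpha-d\varphi$ thus lies in $\{z\le t'\}$ for some $t'<t$. Then $\varphi$ is an admissible primitive on $X_{t'}$, contrary to the choice of $t$. $\square$

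We refer to the number $t$ in Proposition 2.3 as the *critical level* of $z$.

## 3. Contractions in the holonomy group

We now examine what happens at the critical level.

**Theorem 3.1.** *Let $f$ be an admissible primitive on $X_t$. Let $(x_j)$ be a sequence in $X_t$ which diverges in $X$ and satisfies $f(x_j)\neq0$. After passage to a subsequence, there are a point $p\in E$ with $z(p)=t$ and elements $\gamma_j\in\Gamma$ with the following properties.*

(i) *The points $Dx_j$ converge to $p$, and the points $y_j=\gamma_j^{-1}x_j$ converge to a point $y$ of $X$.*

(ii) *There is an open ball $B$ centered at $p$ such that, for every $j$, the map $D$ has a continuous section over $B\cap\{z>t\}$ through $x_j$.*

(iii) *The affine maps $g_j=h(\gamma_j)$ converge to the constant map with value $p$.*

*Proof.* Let $U=\{x\in X_t:\ f(x)\neq0\}$, so that $D(U)\subset C$. Choose $r$ and $K_1$ for $K$ as in (1.3.2). We begin with two observations.

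(3.1.1) *A path in $X_t\setminus K$ which begins in $U$ stays in $U$.* Indeed, $f$ is constant along it.

(3.1.2) *Let $x\in U\setminus K_1$, and let $q\in E$ satisfy $z(q)>t$ and $|q-Dx|\le r$. Then the segment from $Dx$ to $q$ lifts at $x$.* Indeed, a partial lift cannot meet $K$, since $x\notin K_1$. By (3.1.1) it stays in the set $U\cap\{z\ge\min(z(x),z(q))\}$. This set is relatively compact, so (1.3.1) applies.

Since $C$ and $M$ are compact, we can arrange (i). Admissibility and the divergence of $(x_j)$ force $z(p)=t$. Let $B$ have radius $r/2$. For large $j$ we have $x_j\notin K_1$ and $Dx_j\in B$, so (ii) follows from (3.1.2) and (1.3.3).

It remains to prove (iii). No element of $\Gamma$ occurs infinitely often among the $\gamma_j$, and the action is proper. Hence
$$
\text{for every compact } S\subset X,\qquad \gamma_jS\cap K_1=\emptyset\quad\text{for large } j. \tag{3.1.3}
$$

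We show first that the $Lg_j$ are bounded. By (1.3.2) there is a number $\rho>0$ such that all segments of length $\rho$ issuing from the $y_j$ exist and lie in one compact set. Let $u$ be a unit vector. The function $z\circ\gamma_j$ is non-decreasing along one of the two segments which issue from $y_j$ in the directions $\pm u$. For large $j$, independently of $u$, the element $\gamma_j$ carries this segment to a path in $X_t\setminus K$ which begins at $x_j$. By (3.1.1) both end points of this path lie in $U$, whence
$$
\rho\,|Lg_j(u)|\le\operatorname{diam}C .
$$
Thus $\|Lg_j\|\le R$ for some $R>0$. Since $g_j(Dy_j)=Dx_j$, we may assume that the $g_j$ converge to an affine map $g$ with $g(Dy)=p$.

Let $\ell_j$ be the positive multiple of $dz\circ Lg_j$ of norm one. We may assume that $\ell_j\to\ell$. Take a relatively compact open neighborhood $O$ of $y$ which $D$ maps diffeomorphically onto a ball, and choose $y'\in O$ with $\ell(Dy'-Dy)>0$. For large $j$, the function $z\circ\gamma_j$ increases along the segment in $O$ from $y_j$ to $y'$. By (3.1.1) and (3.1.3), it follows that $\gamma_jy'\in U$ for large $j$.

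Now let $u$ be any unit vector with $\ell(u)>0$. Suppose that the ray issuing from $y'$ in the direction $u$ exists on $[0,s]$, as is trivially the case for $s=0$. For large $j$, its image under $\gamma_j$ begins in $U$ and misses $K_1$, and $z$ increases along that image. The end point of the image therefore lies in $U\setminus K_1$.

This has two consequences. First, $g_j(Dy'+su)\in C$ for large $j$, whence
$$
g(Dy'+su)\in C. \tag{3.1.4}
$$
Secondly, by (3.1.2), the image can be prolonged by the vector $(r/R)\,Lg_j(u)$. Applying $\gamma_j^{-1}$ for one such $j$, we see that the original ray exists on $[0,s+r/R]$.

The increment $r/R$ is independent of $s$, so (3.1.4) holds for every $s\ge0$. Since $C$ is bounded, $Lg(u)=0$. The vectors $u$ under consideration span $V$. Hence $g$ is constant, with value $p$. $\square$

**Corollary 3.2.** *The point $p$ in Theorem 3.1 lies in every non-empty closed $G$-invariant subset of $E$.*

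*Proof.* If $q$ lies in such a subset, so do the points $g_jq$, and these converge to $p$. $\square$

Proposition 2.3 and Theorem 3.1 together give the following.

**Corollary 3.3.** *If $H^1_c(X)\ne0$, the holonomy group contains a contraction.* $\square$

**Remark 3.4.** In particular, $H^1_c(X)=0$ when $M$ has a parallel volume form. This use of a parallel volume form is in the spirit of Carrière's discompacity argument [5].

## 4. Developing maps with a finite fiber

Throughout this section we suppose that $H^1_c(X)\neq0$ and that some fiber of $\widehat D\colon\widehat M\to E$ is finite. Let $m\ge0$ be the least cardinality of a fiber, and let
$$
\Lambda=\{q\in E:\ \widehat D^{-1}(q)\text{ has exactly } m \text{ elements}\}.
$$
This set is non-empty and $G$-invariant. It is closed, since having at least $m+1$ preimages is an open condition. When $m=0$, it is the complement of the developing image.

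The group $G$ acts on $V^*$ through its linear part. We regard the elements of $V^*$ as functions on $E=\mathbb R^n$. Those which are bounded above on $\Lambda$ constitute a $G$-invariant convex cone $\mathcal B$, which need not be closed.

**Lemma 4.1.** *Every non-zero closed $G$-invariant cone in $V^*$ contains a non-zero element of $\mathcal B$.*

*Proof.* Let $z$ be a non-zero element of the given cone, and let $\alpha$ represent a non-zero class in $H^1_c(X)$. Let $t$ be the critical level of $z$. Proposition 2.3 provides a sequence to which Theorem 3.1 applies, and we use the notation of that theorem. By Corollary 3.2, $p\in\Lambda$.

Choose an open ball $B'\subset B$ centered at $p$ over which $\widehat D$ has $m$ sections, one through each point of $\widehat D^{-1}(p)$, with disjoint relatively compact images. We claim that
$$
\Lambda\cap B'\subset\{z\le t\}. \tag{4.1.1}
$$

Write $\widehat x_j$ and $\widehat y_j$ for the images of $x_j$ and $y_j$ in $\widehat M$, so that $\widehat x_j=g_j\widehat y_j$. Since $Lg_j\to0$, no element of $G$ occurs infinitely often among the $g_j$. Hence $(\widehat x_j)$ diverges in $\widehat M$. For large $j$, the point $\widehat x_j$ therefore lies over $B'$ but on none of the $m$ sections. By Theorem 3.1 (ii), it lies on a further section over the connected set $B'\cap\{z>t\}$. By (1.3.3), every point of this set then has at least $m+1$ preimages. This proves (4.1.1).

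Let $q\in\Lambda$. For large $j$ the point $g_jq$ lies in $\Lambda\cap B'$, whence
$$
z(g_jq)\le t<z(Dx_j)=z(g_jDy_j).
$$
Let $\ell_j$ be the positive multiple of $z\circ Lg_j$ of norm one, and pass to a subsequence for which $\ell_j\to\ell$. The form $\ell$ is non-zero and lies in the given cone. The inequality above says that $\ell_j(q-Dy_j)<0$ for large $j$. Hence $\ell(q)\le\ell(Dy)$ for every $q\in\Lambda$, that is, $\ell\in\mathcal B$. $\square$

**Theorem 4.2.** *Under these circumstances, the affine span of $\Lambda$ is a proper $G$-invariant affine subspace of $E$.*

*Proof.* Let $W$ be a minimal non-zero $G$-invariant linear subspace of $V^*$, and let $\mathcal C$ be the closure of $\mathcal B\cap W$. Lemma 4.1, applied to $W$, shows that $\mathcal C\neq0$. Applied to $-\mathcal C$, it shows that $\mathcal C\cap(-\mathcal C)\ne0$. This intersection is an invariant linear subspace of $W$ and hence equals $W$. Thus the convex set $\mathcal B\cap W$ is dense in $W$ and therefore coincides with $W$.

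Every element of $W$ is consequently bounded on $\Lambda$, above and below. So there is a constant $b$ such that
$$
|\ell(q-q')|\le b\,\|\ell\|\qquad(\ell\in W,\ q,q'\in\Lambda).
$$
By Corollary 3.3, $G$ contains a contraction $g$. For $\ell\in W$, for $q,q'\in\Lambda$ and for $k\geq1$, we obtain
$$
|\ell(q-q')|=\bigl|(\ell\circ Lg^k)(g^{-k}q-g^{-k}q')\bigr|\le b\,\|\ell\|\,\|Lg\|^k .
$$
Letting $k$ tend to infinity, we conclude that every element of $W$ is constant on $\Lambda$. $\square$

## 5. Invariant affine subspaces

In this section we suppose that $\alpha$ represents a non-zero class in $H^1_c(X)$ and that $G$ preserves a proper affine subspace $F$. We make no assumption on the fibers of the developing map. Choose a non-constant affine function $z$ which vanishes on $F$, and let $P=\{z=0\}\subset E$.

**Lemma 5.1.** *The form $\alpha$ has a primitive $f$ on all of $X$ such that $D(\{f\ne0\})\subset C$. The critical level of $z$ is $0$, and the restriction of $f$ to $\{z>0\}$ is admissible.*

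*Proof.* By Proposition 2.3, Theorem 3.1 and Corollary 3.2, the critical level of $z$ is the value of $z$ at a point of $F$. It is therefore $0$, and the same holds for $-z$. Let $f_+$ and $f_-$ be the corresponding admissible primitives on $\{z>0\}$ and $\{z<0\}$.

Comparison with local primitives shows that $f_+$ and $f_-$ extend continuously to $Z=D^{-1}(P)$, and that $f_+-f_-$ is locally constant on $Z$. If this difference vanishes, the two functions combine to a smooth primitive $f$, which has the asserted properties by Lemma 2.2.

Suppose then that $f_+\neq f_-$ on a component $N$ of $Z$. At each point of $N$ one of the two functions is non-zero, so $D(N)\subset C$ by Lemma 2.2 and continuity. Thus $D(N)$ is a bounded open subset of $P$. We distinguish two cases.

*The case $F\neq P$.* Choose $x\in N$ with $Dx\notin F$, and choose $q\in F$. The ray issuing from $Dx$ in the direction $Dx-q$ lies in $P\setminus F$. Its maximal lift at $x$ stays in $N$ and so has finite length. By (1.3.1), this lift contains a divergent sequence $(x_j)$ such that $Dx_j$ converges to a point $q'\notin F$.

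After passing to a subsequence and, if need be, replacing $z$ by $-z$, we have $f_+(x_j)\ne0$ for all $j$. Move each $x_j$ slightly into $\{z>0\}$, in such a way that the sequence still diverges, $f_+(x_j)$ remains non-zero, and $Dx_j$ still converges to $q'$. Theorem 3.1 and Corollary 3.2 now give $q'\in F$, a contradiction.

*The case $F=P$.* Now $Z$ is $\Gamma$-invariant and covers a closed submanifold of $M$. Hence the stabilizer $\Gamma_N$ of $N$ acts cocompactly on $N$. The group $h(\Gamma_N)$ preserves the bounded open subset $D(N)$ of $F$. It therefore fixes the centroid $b$ of this set and preserves a Euclidean metric on $F$.

The distance from $Dx$ to $b$ in this metric is a $\Gamma_N$-invariant function of $x\in N$, and so it attains a maximum. This is impossible, because $D\colon N\to F$ is open and $\dim F=n-1\ge1$. $\square$

**Lemma 5.2.** *There is an element $\gamma\in\Gamma$ such that $h(\gamma)$ is a contraction and $X/\langle\gamma\rangle$ is compact.*

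*Proof.* In this proof, distances and balls in $X$ refer to a Riemannian metric lifted from $M$. Enlarge $K$ to a compact connected submanifold of dimension $n$ with boundary. Then $X\setminus K$ has finitely many components, and the complement in $X$ of each of them is connected. We also note that $D(X)$ is unbounded, since it is open and invariant under the inverse of a contraction.

Let $f$ be as in Lemma 5.1. By Proposition 2.3 there is a divergent sequence $(x_j)$ in $\{z>0\}$ with $f(x_j)\neq0$. Let $\gamma_j$ be as in Theorem 3.1. We may assume that all the $x_j$ lie in one component $A$ of $X\setminus K$. On $A$ the function $f$ is a non-zero constant, so $D(A)$ is bounded.

The sets $\gamma_jK$ lie in balls of fixed radius about the $x_j$, and hence in $A$ for large $j$. Fix $\gamma=\gamma_j$, with $j$ so large that $\gamma K\subset A$ and that $h(\gamma)$ is a contraction.

The connected set $X\setminus A$ misses $\gamma K$. It therefore lies in $\gamma A_\infty$ for some component $A_\infty$ of $X\setminus K$. Let
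$$
Y=X\setminus A_\infty .
$$
This set is closed and connected, it contains $K$, and its frontier lies in $K$. Since $\gamma Y\subset A$, the set $D(Y)$ is bounded. Hence $A_\infty$ is the only component of $X\setminus K$ with unbounded image. In particular $A_\infty\ne A$, and
$$
\gamma Y\subset A\subset\operatorname{int}Y. \tag{5.2.1}
$$

We claim that $Y\setminus\gamma Y$ is relatively compact. Suppose that it is not. Choose a compact connected set $K'$ containing $K\cup\gamma K$. By cocompactness, every ball of a certain fixed radius contains a translate of $K$. Take such a ball which is centered in $Y\setminus\gamma Y$ and misses $K'$, and let $\delta K$ be a translate contained in it. The ball misses the frontiers of $Y$ and $\gamma Y$, so it lies in $Y\setminus\gamma Y$.

The set $A_\infty\cup K'\cup\gamma Y$ is connected, misses $\delta K$, and has unbounded image. It must therefore lie in $\delta A_\infty$, whence
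$$
\delta Y\subset Y\setminus\gamma Y .
$$
It follows that, for the $2^k$ positive words $w$ of length $k$ in $\gamma$ and $\delta$, the sets $wY$ are disjoint subsets of $Y$. These words are thus distinct elements of $\Gamma$, and each of them satisfies $Y\subset w^{-1}Y$.

Fix $o\in K$. The $2^k$ sets $w^{-1}Y$ have bounded image, so some point of $X$ lies in none of them. A minimizing geodesic from $o$ to that point meets the frontier of each $w^{-1}Y$, and hence each $w^{-1}K$. Put
$$
a=\max\bigl(d(o,\gamma o),\,d(o,\delta o)\bigr).
$$
Every $w^{-1}K$ lies within distance $ak+\operatorname{diam}K$ of $o$, so all these intersections occur on an initial piece of the geodesic of at most that length. On the other hand, there is a uniform bound $c$ for the number of elements $\beta\in\Gamma$ such that $\beta K$ meets a given ball of radius one. Therefore
$$
2^k\le c\,(ak+\operatorname{diam}K+1)
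$$
for every $k$, which is absurd. This proves the claim.

Finally, consider the set
$$
X'=\bigcup_{k\in\mathbb Z}\gamma^k(Y\setminus\gamma Y)=\Bigl(\bigcup_{k\in\mathbb Z}\gamma^kY\Bigr)\setminus\bigcap_{k\in\mathbb Z}\gamma^kY .
$$
By (5.2.1) it is non-empty and open. The closure $Q$ of $Y\setminus\gamma Y$ is compact and lies in $Y\setminus\gamma^2Y$. Hence $X'$ is also the locally finite union of the sets $\gamma^kQ$, and so it is closed. Thus $X'=X$, and $X/\langle\gamma\rangle$ is compact. $\square$

Combining Lemma 5.2 with Proposition 1.4, we obtain the following.

**Theorem 5.3.** *If $H^1_c(X)\neq0$ and the holonomy group preserves a proper affine subspace, then $D$ is a finite covering of the complement of a point.* $\square$

## 6. Ends and connected sums

**Theorem 6.1.** *Let $M$ be a closed connected affine manifold of dimension $n\ge2$, and let $X$ be a developing cover with $H_{n-1}(X)\neq0$. The following are equivalent.*

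(i) *The developing map of the holonomy cover has a finite, possibly empty, fiber.*

(ii) *The holonomy group preserves a proper affine subspace.*

(iii) *The map $D\colon X\to E$ is a finite covering of the complement of a point.*

*Proof.* Theorem 4.2 shows that (i) implies (ii), and Theorem 5.3 shows that (ii) implies (iii). Under (iii), the omitted point has empty fiber. $\square$

**Corollary 6.2.** *Suppose that $M$ satisfies* (i) *or* (ii), *for example that its developing map is not surjective. Unless $M$ is a Hopf manifold, every developing cover $X$ has $H_{n-1}(X,\mathbb Z)=0$, and both $\pi_1(M)$ and the holonomy group have exactly one end.*

*Proof.* By Theorem 6.1, the group $H_{n-1}(X)\cong H^1_c(X)$ is zero, so the non-compact manifold $X$ has one end. The group $H_{n-1}(X,\mathbb Z)$ is torsion free, since $H_n(X,\mathbb Z/k)=0$ for every $k$. Hence it vanishes as well. $\square$

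**Corollary 6.3.** *Let $n\ge3$, and suppose that $M$ satisfies* (i) *or* (ii). *Then $M$ is not a connected sum of two manifolds with non-trivial fundamental groups. When $n=3$, the manifold $M$ is prime, and it is aspherical unless it is a Hopf manifold.*

*Proof.* A free product of two non-trivial finitely generated groups has infinitely many ends, except for $\mathbb Z/2*\mathbb Z/2$, which has two ends and interchanges them. By Corollary 6.2, either $\pi_1(M)$ has one end, or it acts linearly on the universal cover $\mathbb R^n\setminus0$ and so preserves each of its two ends. Thus $\pi_1(M)$ is not such a free product.

Let $n=3$. By Perelman's theorem [9], a simply connected summand is a sphere, so $M$ is prime. If $M$ is not a Hopf manifold, its universal cover is a simply connected open 3-manifold with vanishing second integral homology, and is therefore contractible. $\square$

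The manifold $M$ is called *Kleinian* provided $M=\Omega/\Gamma$, where $\Omega\subset E$ is a domain on which the affine group $\Gamma$ acts freely, properly and cocompactly; see [6] for recent work on this class. Here simply connected summands can be dealt with in every dimension.

**Corollary 6.4.** *Let $M=\Omega/\Gamma$ be Kleinian, of dimension $n\ge3$, and not a Hopf manifold. Then every smoothly embedded $(n-1)$-sphere in $M$ bounds a topological ball.*

*Proof.* The domain $\Omega$ is the holonomy cover, and (i) holds. Hence $H_{n-1}(\Omega,\mathbb Z)=0$. The given sphere lifts to a sphere $S\subset\Omega$. By the generalized Schoenflies theorem [1], $S$ bounds a compact topological ball $B$ in $E$. If $B$ contained a point outside $\Omega$, the sphere $S$ would not be null-homologous in $\Omega$. Thus $B\subset\Omega$.

For $\gamma\neq1$, the spheres $S$ and $\gamma S$ are disjoint, so $B$ and $\gamma B$ are disjoint or nested. If they were nested, Brouwer's theorem would give a fixed point of $\gamma$ in $\Omega$. Consequently $B$ embeds in $M$. $\square$

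**Example 6.5.** Smillie [10] constructed closed 4-manifolds with flat tangent bundle and non-zero Euler characteristic, as connected sums of a product of surfaces with copies of $S^1\times S^3$. By Corollary 6.3, they carry no affine structure which satisfies (i) or (ii).

**Example 6.6.** The degree $n-1$ in Theorem 6.1 cannot be lowered. For $2\le k\le n-1$, the product of a $k$-dimensional Hopf manifold $(\mathbb R^k\setminus0)/2^{\mathbb Z}$ with a flat $(n-k)$-torus has the developing cover $(\mathbb R^k\setminus0)\times\mathbb R^{n-k}$. This cover has non-zero homology in degree $k-1$. It satisfies (i) and (ii) but not (iii).

## 7. The remaining case

Suppose that $M$ is not a Hopf manifold and that $\pi_1(M)$ has more than one end. By Corollary 3.3 and Theorem 6.1, the holonomy group contains a contraction and preserves no proper affine subspace, and every point of $E$ has infinitely many preimages in the holonomy cover.

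The centralizer of the holonomy group in $\operatorname{Aff}(E)$ is then trivial. Indeed, an element of the centralizer fixes the fixed point of the contraction. Its fixed point set is thus an invariant affine subspace, and so it is all of $E$.

We do not decide whether such manifolds exist. Sections 2 and 3 apply to them without change. What is lost is the coincidence of the two critical hyperplanes in Lemma 5.1. Without it, the admissible primitives for $z$ and $-z$ may be separated by a slab over which our arguments give no control.
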